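\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cmll,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\lpar}{\mathbin{\parr}}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\SGS}{\mathsf{SGS}}
\newcommand{\aid}{\mathsf{ai}{\downarrow}}
\newcommand{\ssd}{\mathsf{ss}{\downarrow}}
\newcommand{\pd}{\mathsf{p}{\downarrow}}
\newcommand{\aiu}{\mathsf{ai}{\uparrow}}
\newcommand{\ssu}{\mathsf{ss}{\uparrow}}
\newcommand{\pu}{\mathsf{p}{\uparrow}}
\newcommand{\iu}{\mathsf{i}{\uparrow}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\via}[1]{\langle #1\rangle}
\newcommand{\unit}{\varnothing}

\title{Proof Nets and Linear Cut Elimination on Graphs}
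\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acclavio, Horne and Stra\ss burger introduced a proof system $\GS$ on arbitrary undirected graphs, proved that cut is admissible for it, and asked for a correctness criterion. We give such a criterion. A linking of a graph comes from a proof, with or without cuts, if and only if it contains no \emph{knot}, a $2$-edge-connected configuration defined through the modular decomposition. The criterion can be checked in polynomial time. It yields a cut elimination procedure that preserves the linking and returns an analytic proof of length at most $13n/12$ for a graph with $n$ vertices. For cographs the bound is $n-1$, which is optimal for analytic proofs. Finally, we show that no criterion for $\GS$ can rely only on a bounded neighbourhood of the alternating cycles, or only on the Danos--Regnier switchings.
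\end{abstract}

\maketitle

\section{Introduction}

A cut admissibility theorem says that cuts prove nothing new. For multiplicative linear logic much more is known. A proof is summarised by its \emph{linking}, which records the pairs of dual atoms that meet in an axiom. The linkings that come from proofs are recognised by a geometric criterion~\cite{DR89,FR94,Ret03}, and eliminating cuts amounts to following paths of links.

Acclavio, Horne and Stra\ss burger~\cite{AHS22} extended this logic from formulas, which correspond to cographs, to all undirected graphs. Their main theorem is that cut is admissible for the resulting system $\GS$. They also observed that the known criterion does not survive the extension. Consider the graph
\begin{equation}\label{eq:N}
 b \;\text{---}\; a^\bot \;\text{---}\; b^\bot \;\text{---}\; a
\end{equation}
with its only linking. Retor\'e's criterion~\cite{Ret03} asks that every cycle alternating between links and edges has a chord. The graph~\eqref{eq:N} passes this test, but it is not provable. Finding a stronger criterion that is sound and complete for $\GS$ is left open in~\cite[Section~10.2]{AHS22}.

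We would like a form of cut elimination for $\GS$ with the following properties.
\begin{enumerate}
\item \emph{Geometry}: The linkings of proofs are characterised without reference to inference rules.
\item \emph{Feasibility}: From a linking, one can find a cut-free proof or an obstruction in polynomial time.
\item \emph{Linearity}: The cut-free proof is at most a constant factor longer than any proof with cuts.
\item \emph{Analyticity}: The cut-free proof only uses prime graphs that occur in its conclusion.
\end{enumerate}
Theorem~\ref{thm:main} establishes all four. The criterion does not take the form one would first try, namely a stronger condition on alternating cycles. We prove that no criterion of that form exists.

The paper is organised as follows. Section~\ref{sec:prelim} recalls modules and the proof system. Section~\ref{sec:linked} defines the criterion and states the main theorem. Sections~\ref{sec:split}, \ref{sec:up} and~\ref{sec:length} prove it, and Section~\ref{sec:length} also gives a lower bound on the length of proofs. Section~\ref{sec:cycles} contains the impossibility result. We discuss related work in Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}.

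Compared with~\cite{AHS22}, the gains are these.
\begin{itemize}
\item Cut admissibility becomes one implication in a characterisation of the provable linkings, and this characterisation is decidable in polynomial time.
\item The length bound in~\cite[Section~5]{AHS22} is $n^2+n$, and it holds for every cut-free proof. We show that some cut-free proof has length at most $13n/12$, whereas every proof, even with cuts, has length at least $n/2$.
\item The analyticity theorem of~\cite[Section~8]{AHS22} needs the additional up-rule $\ssu$. Ours holds in $\GS$ itself.
\end{itemize}
Our proofs use only the definitions of~\cite{AHS22}, and none of its theorems. The closest later work is Acclavio's sequent calculus for $\GS$~\cite{Acc24}, whose rules are the model for the splittings of Section~\ref{sec:split}.

\section{Modules and the Proof System}\label{sec:prelim}

A \emph{graph} is finite, simple and undirected, and its vertices are labelled by atoms $a,a^\bot,b,b^\bot,\dots$. We write $G|_X$ for the subgraph induced by a set $X$ of vertices, or just $X$ when $G$ is clear. The \emph{dual} $G^\bot$ has the complementary edges and the dual labels. The graph $G\lpar H$ is the disjoint union, and $G\otimes H$ is obtained from it by adding all edges between $G$ and $H$. A \emph{cograph} is a graph without an induced four-vertex path $\mathsf P_4$.

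A \emph{module} is a set $M$ of vertices such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. For $R\subseteq V_C$, the graph $C[M]_R$ is $C\lpar M$ together with all edges between $M$ and $R$. We view the \emph{context} $C[\cdot]_R$ as a graph with one extra vertex. If $H$ is a graph on $\{1,\dots,m\}$, then $H\via{G_1,\dots,G_m}$ is obtained by replacing each vertex $i$ by a module $G_i$, which may be empty.

A graph with at least two vertices is \emph{prime} if its only modules are the empty set, the singletons and the whole graph. A prime graph with more than two vertices has at least four, is connected, and contains an induced $\mathsf P_4$. Its dual is also prime.

\begin{thm}[\cite{Gal67}]\label{thm:gallai}
For a connected graph $K$ with at least two vertices, exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $K$ is a \emph{join}: $K=F_1\otimes\dots\otimes F_m$, where $m\ge2$ and the $F_i$ are the vertex sets of the components of $K^\bot$. Every module of $K$ lies in one $F_i$ or is a union of some of them.
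\item $K$ is of \emph{prime type}: $K=P\via{F_1,\dots,F_m}$, where $P$ is prime, $m\ge4$, and the $F_i$ are non-empty. The sets $F_i$ are unique, and every module other than $K$ lies in one of them.
\end{enumerate}
\end{thm}

The $F_i$ are the \emph{factors} of $K$. They can be computed in linear time~\cite{MS99}. A one-vertex graph is its own only factor. If $K$ is of prime type, then so is $K^\bot$, with the same factors.

\begin{defi}[\cite{AHS22}]
System $\GS$ consists of the rules
\[
\aid\,\frac{\unit}{a^\bot\lpar a}
\qquad
\ssd\,\frac{B[A]_S}{B\lpar A}
\qquad
\pd\,\frac{(M_1\lpar N_1)\otimes\dots\otimes(M_m\lpar N_m)}{P\via{M_1,\dots,M_m}\lpar P^\bot\via{N_1,\dots,N_m}}
\]
In $\ssd$, both $A$ and $S$ are non-empty. In $\pd$, the graph $P$ is prime, $m\ge4$, and all $M_i$ are non-empty. The \emph{dual} of a rule instance from $A$ to $B$ goes from $B^\bot$ to $A^\bot$. System $\SGS$ adds to $\GS$ the duals $\aiu$, $\ssu$, $\pu$ of these rules. The \emph{cut} rule $\iu$ goes from $A\otimes A^\bot$ to $\unit$.
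\end{defi}

A \emph{step} rewrites $C[A]_R$ into $C[B]_R$, for a rule instance from $A$ to $B$. A \emph{proof} is a sequence of steps starting from $\unit$, and its \emph{length} is the number of steps. As in~\cite{AHS22}, isomorphisms are given explicitly and are not counted. Each vertex therefore keeps its identity from the step that creates it onwards.

A proof of $G$ is \emph{analytic} if every prime induced subgraph of every graph in the proof is, ignoring labels, isomorphic to an induced subgraph of $G$. This is the subconnector property of~\cite[Section~8]{AHS22}. An analytic $\GS$-proof of a cograph contains only cographs, and hence no $\pd$.

\section{From Proofs to Linked Graphs}\label{sec:linked}

\begin{defi}
A \emph{linking} of a graph is a partition of its vertices into pairs with dual labels, called \emph{links}. A \emph{linked graph} is a graph with a linking. A set of vertices is \emph{closed} if it is a union of links.
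\end{defi}

Links are not edges. In particular, components, modules and factors always refer to the edges alone.

Every proof in $\SGS\cup\{\iu\}$ determines a linking of its conclusion. Join two vertices of the proof if they are created together by $\aid$, or if they are destroyed together as dual copies by $\aiu$ or $\iu$. This produces disjoint paths and cycles, and the ends of the paths are the vertices of the conclusion. We link the two ends of each path. Their labels are dual because the path has odd length.

\begin{defi}
The \emph{skeleton} $\Sk(G)$ of a linked graph $G$ is the following multigraph. It has a node for each component of $G$, and a further node for each factor of each component. It has an edge, called a \emph{stem}, from each component to each of its factors. For each link, it has an edge between the factors containing the two vertices of the link.

Two distinct components $K=P\via{M_1,\dots,M_m}$ and $K'=P^\bot\via{N_1,\dots,N_m}$ of prime type, written with their factors, form a \emph{dual pair} if the following holds. For all $i\ne j$, every path in $\Sk(G)$ from $\{M_i,N_i\}$ to $\{M_j,N_j\}$ passes through $K$ or $K'$.
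\end{defi}

\begin{defi}
A \emph{knot} in a linked graph $G$ is a non-empty closed set $S$ such that $\Sk(G|_S)$ is connected and has no bridge, and $G|_S$ has no dual pair.
\end{defi}

\begin{exa}
The vertices of a chordless alternating cycle form a knot, because their skeleton is a cycle. The graph~\eqref{eq:N} is also a knot: it has only one component, and its skeleton consists of two triangles with a common node. Now take $\mathsf P_4\lpar\mathsf P_4^\bot$, with each vertex linked to its copy. Its skeleton consists of four paths between the two components. It has no bridge, but the two components form a dual pair, so this is not a knot.
\end{exa}

\begin{thm}[Correctness and Cut Elimination]\label{thm:main}
For a linked graph $G$ with $n$ vertices, the following are equivalent.
\begin{enumerate}
\item\label{m:1} $G$ has a proof in $\SGS\cup\{\iu\}$ with the given linking.
\item\label{m:2} $G$ has no knot.
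\item\label{m:3} $G$ has an analytic proof in $\GS$ with the given linking and of length at most $13n/12$. If $G$ is a non-empty cograph, the length is at most $n-1$.
\end{enumerate}
Moreover, there is an algorithm that returns, in time $O(n^4)$, either a knot or a proof as in~(\ref{m:3}).
\end{thm}

The next three sections prove this theorem. We first record two consequences.

\begin{cor}[Linear Cut Elimination]
Every proof of length $\ell$ in $\SGS\cup\{\iu\}$ can be transformed in polynomial time into an analytic $\GS$-proof with the same conclusion and the same linking, of length at most $13\ell/6$. The result depends only on the conclusion and the linking.
\end{cor}

\begin{proof}
Compute the linking and run the algorithm. Only $\aid$ creates vertices, so $\ell\ge n/2$.
\end{proof}

\begin{cor}
For graphs in which no two vertices have the same label, provability in $\GS$ is decidable in polynomial time.
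\end{cor}

\begin{proof}
Such a graph has at most one linking.
\end{proof}

Without this restriction, provability is $\mathbf{NP}$-complete~\cite[Section~8]{AHS22}. Thus all the difficulty lies in choosing the linking.

\section{Splitting}\label{sec:split}

We now describe the linked graphs without knots inductively.

\begin{defi}
A \emph{splitting} of a linked graph $G$ is a partition of its vertices into closed sets, called \emph{parts}, of one of two kinds.
\begin{itemize}
\item A \emph{graft} has two parts $X,Y$ such that, for some $\Gamma$, $M$ and $R\subseteq Y$,
\[
G|_X=\Gamma\lpar M \qquad\text{and}\qquad G=\Gamma\lpar Y[M]_R .
\]
We call $M$ the \emph{module} of the graft.
\item A \emph{pairing} has parts $X_1,\dots,X_m$ with $G|_{X_i}=\Gamma_i\lpar M_i\lpar N_i$ such that, for some graph $H$ on $\{1,\dots,m\}$,
\[
G=\Gamma_1\lpar\dots\lpar\Gamma_m\lpar H\via{M_1,\dots,M_m}\lpar H^\bot\via{N_1,\dots,N_m}.
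\]
\end{itemize}
Any of these sets may be empty. The splitting is \emph{proper} if at least two parts are non-empty.

The class of \emph{nets} is the smallest class of linked graphs that contains $\unit$ and all graphs $a^\bot\lpar a$, and that contains $G$ whenever $G$ has a splitting whose parts are nets.
\end{defi}

A net with one link has no edge. A net with two or more links has a proper splitting.

\begin{lem}[Heredity]\label{lem:her}
If $G$ is a net and $S$ is closed, then $G|_S$ is a net. In particular, the parts of \emph{every} splitting of a net are nets.
\end{lem}

\begin{proof}
Intersecting all the sets in a splitting of $G$ with $S$ gives a splitting of $G|_S$. The claim follows by induction on the definition of nets.
\end{proof}

\begin{defi}
A partition of $G$ into non-empty closed sets is a \emph{normal splitting} if it has one of the following types.
\begin{enumerate}[label=(\alph*)]
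\item There are two parts, and every component lies in one of them.
\item There are two parts $X,Y$. One component $K$, with at least two vertices, has exactly one factor $M$ in $X$ and all its other factors in $Y$. Every other component lies in one part.
\item There are $m\ge4$ parts $X_i$. There are two components $P\via{M_1,\dots,M_m}$ and $P^\bot\via{N_1,\dots,N_m}$ of prime type, with factors $M_i,N_i\subseteq X_i$. Every other component lies in one part.
\end{enumerate}
A component is \emph{passive} if it lies in one part, and \emph{active} otherwise.
\end{defi}

Types (a) and (b) are grafts, and type (c) is a pairing.

\begin{lem}[Splitting]\label{lem:split}
Every net $G$ with at least two links has a normal splitting.
\end{lem}

\begin{proof}
We prove a stronger statement. Suppose that each component which is a join is written, in any way, as $B_1\otimes\dots\otimes B_t$ with $t\ge2$ and all $B_i$ non-empty. Call these $B_i$ its \emph{blocks}. The blocks of any other component are its factors. We show, by induction on the number of links, that $G$ has a splitting which is normal when ``factor'' is read as ``block''.

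\emph{Step 1: $G$ has no proper graft.} Take a proper pairing with $m$ minimal, so that no part is empty.
\begin{itemize}
\item No $M_i$ is empty, since otherwise $X_i$ and its complement would form a graft with module $N_i$. Likewise no $N_i$ is empty.
\item We have $m\neq2$, since otherwise $H$ or $H^\bot$ would have no edge and $X_1,X_2$ would form a graft.
\item The graph $H$ has no module $U$ with $1<|U|<m$, since merging the parts indexed by $U$ would give a proper pairing with fewer parts.
\end{itemize}
Hence $H$ is prime with $m\ge4$, and the pairing has type (c).

\emph{Step 2: $G$ has a proper graft $G=\Gamma\lpar Y[M]_R$.} If $M$ or $R$ is empty, the graft has type (a). Otherwise $M\cup R$ lies in a component $K$. Then $K\cap X=M$, the set $M$ is a module of $K$ different from $K$, and every other component lies in $X$ or in $Y$. When we pass to $G|_X$ or $G|_Y$ below, these other components keep their blocks.

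Suppose first that $M$ meets two blocks of $K$. By Theorem~\ref{thm:gallai}, $K$ is a join. Hence $M$ is a join and a component of $G|_X$. We take as its blocks the non-empty sets $M\cap B$, where $B$ ranges over the blocks of $K$. The net $G|_X$ has an edge, so it has at least two links, and the induction hypothesis gives a normal splitting of it.
\begin{itemize}
\item If $M$ is passive, add $Y$ to the part containing $M$. This is a normal splitting of $G$.
\item If $M$ is active, the splitting has type (b), because $M$ is not of prime type. Its first part $X'$ consists of one set $M\cap B$ and some components of $G$. So $X'$ and its complement in $G$ form a proper graft of $G$ with module $M\cap B$.
\end{itemize}

We may therefore assume that $M$ lies in one block $B$ of $K$. If $M=B$, the graft has type (b). Otherwise $K\setminus M$ is a component of $G|_Y$. We give it the blocks of $K$, with $B$ replaced by $B\setminus M$. If $K$ is of prime type, these are indeed the factors of $K\setminus M$. The net $G|_Y$ has an edge, so by the induction hypothesis it has a normal splitting. The block $B\setminus M$ lies in one of its parts. Adding $X$ to that part gives a normal splitting of $G$ of the same type.
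\end{proof}

\begin{prop}\label{prop:knot}
A linked graph is a net if and only if it has no knot.
\end{prop}

\begin{proof}
Let $S$ be a non-empty closed set in a net $G$. By Lemma~\ref{lem:her}, $G|_S$ is a net. If it has one link, its skeleton is a path. Otherwise it has a normal splitting. In type (a) the skeleton is disconnected. In type (b) the stem from $K$ to $M$ is a bridge. In type (c) the active components form a dual pair. So $S$ is not a knot.

Conversely, let $G$ be non-empty and without knots. The parts of a splitting have no knots either. By induction, it suffices to show that $G$ is of the form $a^\bot\lpar a$ or has a proper splitting.

Suppose that a vertex $x$ is isolated, and let $\bar x$ be its partner. Then $X=\{x,\bar x\}$ and $M=\{\bar x\}$ define a graft, which is proper unless $G=a^\bot\lpar a$. So assume that no vertex is isolated. If $\Sk(G)$ is disconnected, there is a splitting of type (a). If it is connected, then one of the following holds, because $V_G$ is not a knot.
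\begin{itemize}
\item The stem from a component $K$ to a factor $M$ is a bridge. Let $X$ be the union of the factors on the side of $M$. This gives a splitting of type (b).
\item The edge of a link $\{x,y\}$ is a bridge. Its two sides determine unions of components $U\ni x$ and $W\ni y$. Then $X=W\cup\{x\}$ and $M=\{x\}$ define a graft. It is proper because $U\ne\{x\}$.
\item There is a dual pair $K,K'$. Let $X_i$ be the union of the factors that can be reached from $M_i$ or $N_i$ without passing through $K$ or $K'$. This gives a splitting of type (c).\qedhere
\end{itemize}
\end{proof}

\section{Elimination of the Up-Fragment}\label{sec:up}

In this section we show that the linking of any proof, with or without cuts, is a net.

\begin{lem}[Extraction]\label{lem:ext}
Let $A$ be a module of a net $G$. Let $G'$ be obtained by deleting all edges between $A$ and the rest of $G$. Then $G'$ is a net.
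\end{lem}

\begin{proof}
We use induction on the number of links. If no edge is deleted, there is nothing to prove. Otherwise $A$ is properly contained in a component $J$, and $G$ has a normal splitting. For each part $Z$, the graph $G'|_Z$ is obtained from $G|_Z$ by extracting the module $A\cap Z$, so it is a net by the induction hypothesis.

It remains to check that the same partition is a splitting of $G'$. This is clear if $J$ is passive.

Suppose that $J$ is active in type (c). Then $A$ lies in one factor, say $M_i$. We obtain a pairing of $G'$ by replacing $M_i$ with $M_i\setminus A$ and $\Gamma_i$ with $\Gamma_i\lpar A$.

Suppose that $J$ is active in type (b), with $G=\Gamma\lpar Y[M]_R$. Since $M$ is a factor, Theorem~\ref{thm:gallai} gives $A\subseteq M$, or $A\cap M=\unit$, or $A\supseteq M$. In these three cases the edges of $G'$ between the parts are, respectively,
\[
(M\setminus A)\times R,\qquad M\times(R\setminus A),\qquad M\times(R\cap A).
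\]
In each case the first set is a union of components of $G'|_X$, so we have a graft.
\end{proof}

Let $G_1=\Gamma\lpar A$ and $G_2=A^\bot\lpar\Delta$ be linked graphs that share exactly the vertices of $A$. Their links together form disjoint paths and cycles, and the ends of the paths are the vertices of $\Gamma$ and $\Delta$. The \emph{composite} $G_1\bullet G_2$ is the graph $\Gamma\lpar\Delta$ in which the two ends of each path are linked.

\begin{lem}[Composition]\label{lem:comp}
If $G_1$ and $G_2$ are nets, then so is $G_1\bullet G_2$.
\end{lem}

\begin{proof}
We use induction on $|V_{G_1}|+|V_{G_2}|$. If $A$ is empty, then $G_1$ and $G_2$ are the parts of a graft of the composite.

Suppose that $A$ is a single vertex, and let $x\in\Gamma$ be its partner in $G_1$. The composite has a graft with $X=\Delta\cup\{x\}$, $M=\{x\}$ and $Y=\Gamma\setminus\{x\}$. The part $X$ is isomorphic to $G_2$, and the part $Y$ is a closed subset of $G_1$. So both parts are nets.

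Now let $A$ have at least two vertices. One of $A$ and $A^\bot$ is connected, and by symmetry we may assume that $A$ is. Then $A$ is a component of $G_1$ and contains an edge. So $G_1$ has a normal splitting, and there are three cases.

\emph{Case 1: $A$ is passive.} Let $Z$ be the part containing $A$. By the induction hypothesis, $G_1|_Z\bullet G_2$ is a net. No edge between different parts touches $A$. Hence replacing the part $Z$ by this net gives a splitting of $G_1\bullet G_2$.

\emph{Case 2: $A$ is active in type (b).} Write $A=C[M]_R$, where $G_1|_X=\Gamma_X\lpar M$ and $G_1|_Y=\Gamma_Y\lpar C$. The set $M$ is a module of $G_2$. By Lemma~\ref{lem:ext},
\[
G_2'=M^\bot\lpar C^\bot\lpar\Delta,
\]
with the links of $G_2$, is a net. Two applications of the induction hypothesis show that
\[
G_1|_Y\bullet\bigl(G_1|_X\bullet G_2'\bigr)=\Gamma_Y\lpar\Gamma_X\lpar\Delta
\]
is a net. The inner composition is along $M$ and omits the vertices of $Y$. The outer one is along $C$ and omits those of $M$. So both are smaller than the given composition. The resulting linking is that of $G_1\bullet G_2$, since we have followed the same paths in two stages.

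\emph{Case 3: $A$ is active in type (c).} Then $A=P\via{M_1,\dots,M_m}$ is of prime type, so $A^\bot$ is connected too. Take a normal splitting of $G_2$. If Case~1 or Case~2 applies to it, we are done by symmetry. Otherwise $A^\bot$ is active in type (c). Since $A$ and $A^\bot$ have the same factors, we can index the parts so that
\begin{align*}
G_1&=\Gamma_1\lpar\dots\lpar\Gamma_m\lpar P^\bot\via{N_1,\dots,N_m}\lpar A,
 & G_1|_{X_i}&=\Gamma_i\lpar N_i\lpar M_i,\\
G_2&=A^\bot\lpar P\via{N'_1,\dots,N'_m}\lpar\Delta_1\lpar\dots\lpar\Delta_m,
 & G_2|_{X'_i}&=M_i^\bot\lpar N'_i\lpar\Delta_i.
\end{align*}
By the induction hypothesis, each
\[
G_1|_{X_i}\bullet G_2|_{X'_i}=(\Gamma_i\lpar\Delta_i)\lpar N'_i\lpar N_i
\]
is a net. These nets are the parts of a pairing of $G_1\bullet G_2$, with $H=P$.
\end{proof}

To a step from $D$ to $E$ we associate the linked graph $D^\bot\lpar E$, formed from disjoint copies. Each vertex that survives the step is linked to its copy. Two vertices that are created or destroyed together are linked to each other.

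\begin{lem}\label{lem:step}
The linked graph of every step of $\SGS\cup\{\iu\}$ is a net.
\end{lem}

\begin{proof}
For any graph $A$, the \emph{identity} $A^\bot\lpar A$, with each vertex linked to its copy, is a net. Indeed, it has a pairing whose parts are its links.

Consider first steps in the empty context. For $\aid$ and $\iu$ the linked graph is an identity. For $\ssd$ it is
\[
(B[A]_S)^\bot\lpar B\lpar A .
\]
This has a graft whose parts are the identities on $A$ and on $B$, with module $A^\bot$. For $\pd$ it is
\[
(M_1\lpar N_1)^\bot\lpar\dots\lpar(M_m\lpar N_m)^\bot\lpar P\via{M_1,\dots,M_m}\lpar P^\bot\via{N_1,\dots,N_m}.
\]
This has a pairing whose parts are the identities on the graphs $M_i\lpar N_i$. A rule instance and its dual have the same linked graph, which covers the up-rules.

Finally, consider a step from $C[A]_R$ to $C[B]_R$. Its linked graph has a pairing with $H=C[\cdot]_R$. One part is $A^\bot\lpar B$, and the other parts are single links.
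\end{proof}

\begin{prop}\label{prop:sound}
The conclusion of a proof in $\SGS\cup\{\iu\}$, with the linking of that proof, is a net.
\end{prop}

\begin{proof}
We use induction on the length. The empty graph is a net. If the last step goes from $D$ to $E$, then the linked conclusion is the composite $D\bullet(D^\bot\lpar E)$. Apply Lemmas~\ref{lem:step} and~\ref{lem:comp}.
\end{proof}

\section{Analyticity and the Length of Proofs}\label{sec:length}

Put $e(k)=\max\{0,(k-2)/6\}$. Note that $\sum_i e(k_i)\le e(\sum_i k_i)$.

\begin{prop}[Sequentialisation]\label{prop:seq}
Every net $G$ with $k\ge1$ links has an analytic $\GS$-proof with the same linking, consisting of $k$ instances of $\aid$ and at most $k-1+e(k)$ other steps. If $G$ is a cograph, there are at most $k-1$ other steps.
\end{prop}

\begin{proof}
We use induction on $k$. For $k=1$ use $\aid$. Otherwise take a normal splitting, and take proofs of its parts from the induction hypothesis.

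\emph{Types (a) and (b).} Write $G=\Gamma\lpar Y[M]_R$, where in type (a) we take $M=X$ and $\Gamma=R=\unit$. First prove $Y$. Then run the proof of $X$ in the context $Y[\cdot]_R$. This yields
\[
Y[\Gamma\lpar M]_R=(Y[M]_R)[\Gamma]_R.
\]
If $\Gamma$ is non-empty, one $\ssd$ turns this into $G$. We have added at most one step, so both bounds are preserved. Type (c) never occurs in a cograph, so this proves the bound for cographs.

\emph{Type (c).} Let $t$ be the number of non-empty $\Gamma_i$. Number the parts so that $\Gamma_1$ is non-empty if $t>0$. First prove $X_1=\Gamma_1\lpar M_1\lpar N_1$. Then run the proofs of $X_2,\dots,X_m$ one after the other, in the contexts that lead to
\[
\Gamma_1\lpar\bigl((M_1\lpar N_1)\otimes X_2\otimes\dots\otimes X_m\bigr).
\]
One $\pd$ gives
\[
\Gamma_1\lpar P\via{M_1,\Gamma_2\lpar M_2,\dots,\Gamma_m\lpar M_m}\lpar P^\bot\via{N_1,\dots,N_m}.
\]
Finally, extract each non-empty $\Gamma_i$ with $i\ge2$ by one $\ssd$.

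We have added $\max\{1,t\}$ steps. If $X_i$ has $k_i$ links, the number of steps other than $\aid$ is thus at most
\[
k-m+\sum_i e(k_i)+\max\{1,t\}.
\]
If $t<m$, this is at most $k-1+e(k)$. If $t=m$, every part has at least three vertices, so every $k_i$ is at least $2$. As $m\ge4$, we get
\[
\sum_i e(k_i)=\frac{k-2m}{6}\le e(k)-1,
\]
and the bound follows again.

\emph{Analyticity.} Let $\mathcal C$ be the class of graphs all of whose prime induced subgraphs embed in $G$ as induced subgraphs. It contains the induced subgraphs of $G$ and, by the induction hypothesis, all graphs in the proofs of the parts. It is also closed under substituting one member for a vertex of another. Indeed, a prime induced subgraph of $C[A]_R$ either lies in $A$ or meets $A$ in at most one vertex.

Every graph in our proof is obtained from these graphs by substitution into $Y[\cdot]_R$ and $\lpar$ or, in type (c), into $\lpar$, $\otimes$, $P$ and $P^\bot$. Each of these is an induced subgraph of $G$. For $\lpar$ this holds because the two vertices of a link in a net are not adjacent. Hence the whole proof lies in $\mathcal C$.
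\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:sound} and~\ref{prop:knot} show that (\ref{m:1}) implies (\ref{m:2}). Propositions~\ref{prop:knot} and~\ref{prop:seq} show that (\ref{m:2}) implies (\ref{m:3}), because $n=2k$ and $2k-1+e(k)\le 13k/6$. Trivially, (\ref{m:3}) implies (\ref{m:1}).

The algorithm first follows the second half of the proof of Proposition~\ref{prop:knot}. On a non-empty closed set it finds that the set is of the form $a^\bot\lpar a$, or that it is a knot, or it finds a proper splitting and recurses on the parts. If no knot is met, then $G$ is a net. In that case a second pass decomposes $G$ along normal splittings and builds the proof of Proposition~\ref{prop:seq}. By Lemmas~\ref{lem:her} and~\ref{lem:split}, any normal splitting may be chosen, so there is no backtracking. Each pass makes $O(n)$ recursive calls.

In each call we compute the skeleton, which has size $O(n)$, together with its components and bridges. This finds all the grafts that are needed, including those of types (a) and (b). We look for dual pairs only when there is no such graft. Then no stem at a component of prime type is a bridge.

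For each pair $K,K'$ of components of prime type, compute the connected pieces of the skeleton with $K$ and $K'$ deleted. If $K,K'$ is a dual pair, then the piece containing $M_i$ contains no factor of $K$ or $K'$ other than $M_i$ and $N_i$. It must contain $N_i$, since otherwise the stem of $M_i$ would be a bridge. So the pieces determine the bijection between the factors, and no isomorphism search is needed. We only check that this bijection exchanges edges and non-edges. Over all pairs $K,K'$ this takes time $O(n^3)$, which gives $O(n^4)$ in total.
\end{proof}

The bound for cographs cannot be improved. The following proof adapts Tverberg's proof~\cite{Tve82} of the Graham--Pollak theorem~\cite{GP71}.

\begin{prop}\label{prop:lower}
Let $A$ be a cograph with $k\ge1$ vertices, labelled by distinct variables. Every analytic $\GS$-proof of $A^\bot\lpar A$ has length at least $2k-1=n-1$.
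\end{prop}

\begin{proof}
The proof contains no $\pd$ and exactly $k$ instances of $\aid$. Let $s$ be the number of instances of $\ssd$. Give the $i$-th vertex of $A$ the weight $t_i$, a real variable, and give its copy in $A^\bot$ the weight $-t_i$. For a graph $D$ in the proof, let $q(D)$ be the sum, over the edges of $D$, of the product of the weights of their ends. Then
\[
q(\unit)=0\qquad\text{and}\qquad q(A^\bot\lpar A)=\sum_{i<j}t_it_j .
\]
An $\aid$ inserts two non-adjacent vertices with the same neighbours and opposite weights, so it does not change $q$. An $\ssd$ deletes a complete bipartite graph, so it changes $q$ by a product of two linear forms. Hence
\[
\sum_{i<j}t_it_j=\sum_{r=1}^sL_rL'_r
\]
for some linear forms $L_r,L_r'$.

If $s\le k-2$, there is a non-zero real vector $t$ with $\sum_it_i=0$ and $L_r(t)=0$ for all $r$. Then $0=(\sum_it_i)^2=\sum_it_i^2$, a contradiction. So $s\ge k-1$.
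\end{proof}

\section{Alternating Cycles Are Not Enough}\label{sec:cycles}

An \emph{alternating cycle} is an elementary cycle whose steps are alternately links and edges. On cographs, the only obstructions to provability are the chordless alternating cycles~\cite{Ret03}. One would like to keep this form of criterion and only strengthen the condition on each cycle. We show that this is impossible, and that the switchings of~\cite{DR89} fail as well.

Distances below are measured along edges and links. To \emph{switch} a module $u\lpar v$ is to delete all edges at $u$, or all edges at $v$.

\begin{thm}\label{thm:cycles}
For every $d\ge1$ there are linked graphs $G^+$ and $G^-$ that differ in a single edge and have the following properties.
\begin{enumerate}
\item $G^+$ is provable and $G^-$ is not.
\item They have the same alternating cycles, and the edge in which they differ is at distance more than $d$ from all these cycles.
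\item Inside the components of $G^-$ there are exactly two disconnected modules, each with two vertices. All four ways of switching them give provable graphs.
\end{enumerate}
\end{thm}

\begin{proof}
We write $\bar v$ for the partner of $v$, and use a different variable for each link. Put $r=2d$. Start from $(x\lpar\bar x)\otimes(y\lpar\bar y)$. For each $u\in\{x,y\}$, add a set $B_u$ consisting of the links $\{u_i,\bar u_i\}$ for $0\le i\le r$, together with the edges
\[
\bar u_iu_{i+1}\quad(0\le i<r),\qquad uu_0,\qquad u\bar u_0,\qquad u\bar u_r .
\]
This is $G^-$. Let $G^+$ be obtained from it by deleting the edge $\bar x_dx_{d+1}$.

\emph{The alternating cycles.} The edges and links inside $B_u$ form a path. The only connections between $B_u$ and the rest are edges at $u$, and an alternating cycle uses at most one edge at $u$. So no alternating cycle meets $B_x$ or $B_y$. In both graphs, the alternating cycles are therefore the two $4$-cycles on $\{x,\bar x,y,\bar y\}$. The deleted edge is at distance $2d$ from them.

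\emph{$G^-$ is not provable.} Its components are the edges $\bar u_iu_{i+1}$ with $1\le i<r$, and one further component $K$. The component $K$ consists of $x,\bar x,y,\bar y$ and the vertices $u_0,\bar u_0,u_1,\bar u_r$ for $u\in\{x,y\}$.

Since $K$ is connected and has no triangle, a module of $K$ other than $K$ is an independent set of vertices with the same neighbours. The only such sets with more than one vertex are $p_u=\{u_0,\bar u_r\}$ for $u\in\{x,y\}$. Thus $K$ is of prime type, and its factors are $p_x$, $p_y$ and singletons.

In the skeleton, each of the links $\{x,\bar x\}$, $\{y,\bar y\}$ and $\{u_0,\bar u_0\}$ forms a triangle with two stems of $K$. The remaining links of $B_u$ lie on a cycle that goes from $K$ to $\{u_1\}$, through the two-vertex components, to $p_u$ and back to $K$. These cycles cover all edges, so the skeleton is connected and has no bridge. There is no dual pair, as only one component is of prime type. So the whole of $G^-$ is a knot.

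\emph{The provable graphs.} Call a link that is not an edge \emph{removable} if one of its vertices is isolated, or if its two vertices have the same neighbours. Such a link is a part of a graft. Hence a graph is a net if it can be emptied by removing removable links one at a time. We refer to the link $\{x_i,\bar x_i\}$ by its index $i$, and first remove $B_x$.
\begin{itemize}
\item In $G^+$, remove the links $d,d-1,\dots,1$, then $d+1,\dots,r$, and then $0$.
\item If the switching isolates $\bar x_r$, remove the links $r,r-1,\dots,0$.
\item If the switching isolates $x_0$, remove the links $0,1,\dots,r$.
\end{itemize}
Now $x$ and $\bar x$ have the same neighbours, so their link can be removed. Then $\bar y$ is isolated, so its link can be removed too. What remains is the path $B_y$, which can be removed from one end.
\end{proof}

By (1) and (2), a sound and complete criterion cannot depend only on a neighbourhood of bounded radius of the alternating cycles, even if it inspects all cycles together.

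Now consider a criterion that switches every $\lpar$ and then asks each switched graph to have some fixed property. The four graphs in (3) are provable, and they have no $\lpar$ left inside a component. If the criterion is complete, they must all have the property. The criterion then accepts $G^-$, so it is unsound.

\section{Related and Future Work}\label{sec:related}

\subsection{Sequent calculi on graphs}
Acclavio~\cite{Acc24} gave a cut-free sequent calculus that is sound and complete for $\GS$, and used it for a shorter proof of analyticity. Our grafts and pairings are versions of his rules for linked graphs, and Lemma~\ref{lem:comp} follows the pattern of sequent calculus cut elimination. The subconnector property for $\GS$, and some linear length bound, could probably also be extracted from his calculus. What we add is the invertibility of all splittings once the linking is fixed, the characterisation by knots, the polynomial algorithm, the explicit upper and lower bounds, and Theorem~\ref{thm:cycles}.

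We recall that an early version of the preprint of~\cite{Acc24} also proposed proof nets, in which connectives are expanded into gadgets, together with a topological characterisation. The current version does not include them, and we have not compared that proposal with ours in detail.

\subsection{Criteria for proof nets}
On cographs, having no knot is equivalent to Retor\'e's criterion with mix. This follows from Theorem~\ref{thm:main}, the conservativity theorem of~\cite{AHS22}, and~\cite{Ret03}. The use of bridges for sequentialisation is due to Retor\'e. Nguyen~\cite{Ngu20} showed that correctness with mix is equivalent to the uniqueness of a perfect matching. The linking of a deep inference proof is its atomic flow~\cite{GG08}, with the paths contracted. The way in which a condition on all subsets leads to a greedy algorithm resembles the tree reconstruction of Aho, Sagiv, Szymanski and Ullman~\cite{ASSU81}.

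\subsection{Open problems}
We have not determined the exact constant in the length bound. For analytic proofs, the worst case lies between $n-1$ and $13n/12$. For proofs that need not be analytic, we have only proved the lower bound $n/2$.

Our results do not cover the systems with directed edges of~\cite{AHMS22}. The situation there may be quite different, since correctness for pomset logic is $\mathbf{coNP}$-complete~\cite{NS23}.

\section{Conclusion}\label{sec:conclusion}

A linking comes from a proof in $\GS$ exactly when it has no knot. This property is preserved by composition and can be tested in polynomial time. It turns the admissibility of cut into a procedure that returns an analytic proof of linear length, determined by the conclusion and the linking alone. Unlike the criteria for formulas, it has to look beyond alternating cycles, and Theorem~\ref{thm:cycles} shows that every sound and complete criterion for $\GS$ must do so.

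\end{document}
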